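\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\bes}[1]{\dot B^{-1+4/\ell}_{\ell,#1}}

\numberwithin{equation}{section}

\title{Critical norms at potential Navier-Stokes singularities in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a smooth finite-energy solution of the 4d Navier-Stokes equations becomes singular at time $T$, we prove that its $L^4$ norm tends to infinity as $t\to T$, and not only along a sequence of times. The same holds in every neighborhood of a singular point, and for all non-endpoint critical Besov norms.
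\end{abstract}

\section{Introduction}

This paper concerns the incompressible Navier-Stokes equations
\be\label{nse}
\left.
\begin{array}{rcl}
u_t+u\cdot\nabla u+\nabla p-\Delta u&=&0\\
\div u&=&0
\end{array}
\right\}\quad\mbox{in $\R^n\times(0,T)$},\qquad u(\cdot,0)=u_0 .
\ee
Take a divergence-free $u_0$ which is in $L^2$ together with all its derivatives, and let $T$ be the lifespan of the smooth solution. The $L^n$ norm is critical: it is unchanged by the symmetry $u(x,t)\to\lambda u(\lambda x,\lambda^2t)$. If $T$ is finite, then
\be\label{limsup}
\limsup_{t\to T_-}\|u(t)\|_{L^n}=\infty .
\ee
This is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS} for $n=3$, and to Dong and Du \cite{DD2} for $n\ge4$. It leaves room for a solution which blows up and yet returns to a fixed ball of $L^n$ at times arbitrarily close to $T$. Seregin \cite{Seregin} excluded such behavior for $n=3$. To our knowledge it has not been excluded for any $n\ge4$. We study the first open case:

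\medskip\noindent
(Q) {\sl If $n=4$ and $T$ is finite, must $\|u(t)\|_{L^4}$ tend to infinity as $t\to T_-$?}
\medskip

Corollary~\ref{global} gives a positive answer. It also covers the weaker critical norms $\bes m$ with $\ell,m<\infty$. The result comes from a purely local regularity criterion, Theorem~\ref{main}, so the norms in fact diverge near each singular point (Corollary~\ref{local}). For $m=\infty$ we show that a bound along one sequence of times allows only finitely many singular points (Corollary~\ref{finite}).

The guiding idea is that of Rusin and \v Sver\'ak \cite{RS}. Given singular solutions whose initial data are bounded in a critical space, one uses the symmetries to move the singularities to $(x,t)=(0,1)$ and takes a weak limit. The bound on the data alone controls the local energy, and the singularity survives in the limit. In Seregin's argument the data are the values $u(t_k)$ at times $t_k\to T$. The limit then vanishes at $t=1$, and backward uniqueness gives a contradiction. We follow this plan.

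In three dimensions the plan relies on the energy controlling $|u|^{10/3}$, while its flux is only cubic. It was already noted in \cite{RS} that this margin is lost in higher dimensions. For $n=4$ the energy controls $|u|^3$ and no higher power. The functions $\mu^2W(\mu x,\mu^2t)$, $\mu\to\infty$, show that the embedding is not compact. As a result the usual proofs fail for the local energy bound of Lemari\'e-Rieusset \cite{LR}, for the local energy inequality of the limit, and for the stability of singularities.

Our main new tools are Lemmas~\ref{apriori} and~\ref{stability}. The first one says that, after a small smooth solution is subtracted, the rescaled solutions have asymptotically bounded energy in every ball, with a bound independent of the radius. We prove it by descending from very large balls, where the cubic term is small because the time interval is comparatively short. It follows that the total amount of $|u|^3$ which can concentrate is finite, and so cannot carry energy in from infinity. This yields the second lemma: a limit of singular solutions cannot vanish identically near $t=1$. That is less than the stability proved in \cite{RS}, but it suffices, and we never need an energy inequality for the limit.

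In three dimensions, \eqref{limsup} was extended to Besov spaces in \cite{GKP}. The full limit was obtained for Lorentz spaces in \cite{BS} and for Besov spaces in \cite{Albritton,AB1}, and it was localized in \cite{AB2}. The hypotheses of Theorem~\ref{main} are modeled on \cite{AB1}. For $n\ge4$ there are versions of \eqref{limsup} which are local \cite{DW}, in Besov spaces \cite{LW}, or quantitative \cite{Palasek}. All of them concern the upper limit.

We do not treat boundary points, and the question remains open for $n\ge5$, where the energy does not control the cubic term at all.

\section{Suitable weak solutions}\label{sec:suitable}

From now on $n=4$. We write $B_{x,r}$ for the open ball with center $x$ and radius $r$, and set $B_r=B_{0,r}$. For $z=(x,t)$ we set $Q_{z,r}=B_{x,r}\times(t-r^2,t)$. The spatial mean of $p$ over $B_{x,r}$ is $(p)_{x,r}$, or $(p)_r$ when the center is understood. For a ball $B$ and a bounded open interval $J$ let
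\[
\|u\|^2_{\EE(B\times J)}=\operatorname*{ess\,sup}_{t\in J}\int_B|u|^2\,dx+\iint_{B\times J}|\nabla u|^2\,dx\,dt .
\]
The inequality $\|u\|_{L^3}^3\le\|u\|_{L^2}\|u\|_{L^4}^2$ and the Sobolev embedding give
\be\label{cubic}
\|u\|_{L^3(B_{x,r}\times J)}\le C\|u\|_{\EE(B_{x,r}\times J)}\qquad\mbox{if $|J|\le r^2$.}
\ee

Following \cite{CKN}, we call $(u,p)$ a {\it suitable weak solution} in $B\times J$ if
\begin{itemize}
\item $\|u\|_{\EE(B\times J)}$ is finite and $p\in L^{3/2}(B\times J)$;
\item the differential equations in \eqref{nse} hold in distributions;
\item for almost every $s\in J$, every $t>s$ in $J$, and every smooth $\phi\ge0$ vanishing near $\partial B\times\bar J$,
\begin{multline}\label{lei}
\int|u|^2\phi\,dx\Big|_s^t+2\int_s^t\!\!\int|\nabla u|^2\phi\\
\le\int_s^t\!\!\int\big[|u|^2(\phi_t+\Delta\phi)+(|u|^2+2p)\,u\cdot\nabla\phi\big].
\end{multline}
\end{itemize}
We always use the representative of $u$ which is weakly continuous from $\bar J$ to $L^2(B)$. A function of $t$ in $L^{3/2}(J)$ can be added to $p$ freely.

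A time $s$ is {\it good} if $u(t)\to u(s)$ in $L^2_{\rm loc}(B)$ as $t\to s_+$. By \eqref{lei} and weak continuity, almost every time is good, and \eqref{lei} holds for every good $s$. If $u$ is continuous in $B\times J$, all times in $J$ are good.

A point $z$ in the cylinder or on its top is {\it regular} if $u$ is essentially bounded in some $Q_{z,r}$. Otherwise it is {\it singular}.

We will use one estimate for the pressure. If $-\Delta q=\partial_i\partial_jF_{ij}$ in $B_r$ and $0<\theta\le1/2$, then
\be\label{pressure}
\|q-(q)_{\theta r}\|_{L^{3/2}(B_{\theta r})}\le C\theta^{11/3}\|q-(q)_r\|_{L^{3/2}(B_r)}+C\|F\|_{L^{3/2}(B_r)} .
\ee
To see this, write $q-(q)_r=R_iR_j(F_{ij}\mathbf 1_{B_r})+h$, where the $R_i$ are the Riesz transforms. Apply the Calder\'on-Zygmund inequality to the first term, and the interior gradient estimate to the harmonic function $h$.

The next statement belongs to the four-dimensional partial regularity theory, see \cite{Scheffer,DD1,DG,WW,Wu}. Since we need a uniform bound in the conclusion, we include a proof by the method of these papers and of \cite{CKN}.

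\begin{Proposition}{\bf ($\ve$-regularity)}\label{eps}
There are $\ve_0,C_0>0$ with the following property. If $(u,p)$ is a suitable weak solution in $Q_{z_0,r}$ and
\[
r^{-3}\iint_{Q_{z_0,r}}\big(|u|^3+|p-(p)_r|^{3/2}\big)\le\ve_0 ,
\]
then $|u|\le C_0/r$ almost everywhere in $Q_{z_0,r/2}$.
\end{Proposition}

\begin{proof}
Scale to $r=1$. Fix a point of $Q_{z_0,1/2}$ and take it as the origin and as the center of all cylinders. Put
\[
e(\rho)=\rho^{-2}\|u\|^2_{\EE(Q_\rho)},\qquad d(\rho)=\rho^{-3}\iint_{Q_\rho}|p-(p)_\rho|^{3/2}.
\]
By \eqref{lei}, $e(1/4)+d(1/4)\le C\ve_0^{2/3}$.

Let $\zeta_r$ be a standard cut-off which equals $1$ in $Q_{r/2}$ and vanishes near the parabolic boundary of $Q_r$. For $\rho\le r/2\le1/8$ set
\[
\phi=\Gamma_\rho\zeta_r,\qquad \Gamma_\rho=(\rho^2-t)^{-2}\exp\Big(-\frac{|x|^2}{4(\rho^2-t)}\Big).
\]
Then $\phi\ge c\rho^{-4}$ in $Q_\rho$, $|\phi_t+\Delta\phi|\le Cr^{-6}$ and $|\nabla\phi|\le C\rho^{-5}$. With $\rho=\theta r$, the inequalities \eqref{cubic}--\eqref{pressure} give
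\begin{align*}
e(\theta r)&\le C\theta^2e(r)+C\theta^{-3}\big(e(r)^{3/2}+d(r)\big),\\
d(\theta r)&\le C\theta^{5/2}d(r)+C\theta^{-3}e(r)^{3/2}.
\end{align*}
Hence $y=e+\theta^{-5}d$ satisfies $y(\theta r)\le C(\theta^2+\theta^{-8}y(r)^{1/2})\,y(r)$. Choose $\theta$, and then $\ve_0$, so that the factor in front of $y(r)$ is at most $\theta^{7/4}$ for $r=1/4$. Iteration gives
\[
e(\rho)+d(\rho)\le C\rho^{7/4},\qquad 0<\rho\le1/4 .
\]

Now use $\phi$ again, with $r=1/4$ and $\rho=r_N$, where $r_j=2^{-j}$. Write $\phi=\sum_{j=2}^N\phi_j$, with $\phi_j=\Gamma_\rho(\zeta_{r_j}-\zeta_{r_{j+1}})$ for $j<N$ and $\phi_N=\Gamma_\rho\zeta_{r_N}$. Each $\phi_j$ vanishes outside $Q_{r_j}$, and $|\nabla\phi_j|\le Cr_j^{-5}$. As $\div u=0$, we may replace $p$ by $p-(p)_{r_j}$ in the term containing $\nabla\phi_j$. Therefore
\[
\rho^{-2}e(\rho)\le C+C\sum_jr_j^{-2}\big(e^{3/2}+e^{1/2}d^{2/3}\big)(r_j)\le C+C\sum_jr_j^{1/24}.
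\]
So the means of $|u|^2$ over the cylinders $Q_{r_N}$ are bounded by an absolute constant. The Lebesgue differentiation theorem finishes the proof.
\end{proof}

The vorticity $\omega_{ij}=\partial_iu_j-\partial_ju_i$ of a solution satisfies $\Delta u_j=\partial_i\omega_{ij}$, and $\omega_t-\Delta\omega$ is a combination of second derivatives of $u\otimes u$. Alternating between the interior estimates for these two equations, as in Serrin \cite{Serrin}, one obtains the following standard fact. If a distributional solution with $\nabla u\in L^2$ satisfies $|u|\le A$ in $Q_{z,r}$, then $|\nabla^lu|\le C(A,r,l)$ in $Q_{z,r/2}$ for all $l$. There we have
\[
\partial_t\omega_{ij}-\Delta\omega_{ij}+u\cdot\nabla\omega_{ij}+\omega_{kj}\partial_iu_k+\omega_{ik}\partial_ju_k=0 ,
\]
so the following result applies to $\omega$. Its two parts are special cases of Theorems 5.1 and 4.1 in \cite{ESS}, which are valid in any dimension.

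\begin{Proposition}{\bf (Backward uniqueness and unique continuation)}\label{carleman}
Let $\omega$ be a vector-valued function in $\Omega\times(t_1,t_2)$. Assume that $\omega,\nabla\omega,\nabla^2\omega,\omega_t$ are bounded and that $|\omega_t-\Delta\omega|\le c(|\omega|+|\nabla\omega|)$ for some constant $c$.
\begin{itemize}
\item[(a)] If $\Omega$ is a half-space and $\omega(\cdot,t_2)=0$, then $\omega\equiv0$.
\item[(b)] If $\Omega$ is a ball centered at $x$ and $\omega=0$ in $Q_{(x,t_2),r}$ for some $r>0$, then $\omega(\cdot,t_2)=0$ in $\Omega$.
\end{itemize}
\end{Proposition}

We have to apply this to limits of suitable weak solutions, which we do not know to be suitable. Their singular sets can still be estimated by a limiting measure, as is done in \cite{Wu}.

\begin{Lemma}\label{irrot}
Let $J=(t_1,t_2)$. Assume that for each $r$ and all large $k$ the pairs $(u^k,p^k)$ are suitable weak solutions in $B_r\times J$, bounded in $\EE\times L^{3/2}$, and that $u^k\to u$ in $L^2(B_r\times J)$. Assume also that $u^k(\cdot,t_2)\to0$ in distributions and that $u$ is bounded in $\{|x|>R_0\}\times J$ for some $R_0$. Then the vorticity of $u$ vanishes in $\R^4\times J$.
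\end{Lemma}

\begin{proof}
The limit is a distributional solution with locally finite energy norm. The derivatives $u^k_t$ are bounded in $L^{3/2}(J;W^{-1,3/2}(B_r))$, and so $u(\cdot,t_2)=0$. Proposition~\ref{carleman}(a), used on $(t',t_2)$ for each $t'\in J$, shows that $\omega=0$ in $\{x_4>R_0+1\}\times J$.

Let $G\subset\R^4\times J$ be the open set of points having a full space-time neighborhood in which $u$ is bounded. Let $S_t=\{x;\ (x,t)\notin G\}$. Along a subsequence, $(|u^k|^3+|p^k|^{3/2})\,dx\,dt$ converges weakly to a locally finite measure $\mu$. There is an absolute $c>0$ such that, for $x\in S_t$ and $[t-r^2,t+r^2]\subset J$,
\be\label{density}
\mu\big(\bar B_{x,r}\times[t-r^2,t+r^2]\big)\ge cr^3 .
\ee
Indeed, otherwise Proposition~\ref{eps} applies to $u^k$ in $Q_{(x,t+r^2/8),r}$ for large $k$, and bounds $u$ near $(x,t)$.

For all but countably many $t\in J$ we have $\mu(\R^4\times\{t\})=0$. Fix such a $t$. A maximal $3r$-separated subset of $S_t\cap B_L$ has, by \eqref{density}, at most
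\[
Cr^{-3}\mu\big(\bar B_{L+1}\times[t-r^2,t+r^2]\big)=o(r^{-3})
\]
points as $r\to0$. Thus the closed set $S_t$ has zero three-dimensional Hausdorff measure, and consequently $\R^4\setminus S_t$ is connected.

Let $Z_t$ be the set of $x\notin S_t$ such that $\omega$ vanishes in a space-time neighborhood of $(x,t)$. It is open and non-empty. Suppose $y\notin S_t$ lies in its closure. Choose $\rho$ with $\bar B_{y,3\rho}\times[t-\rho,t+\rho]\subset G$, and choose $x\in Z_t\cap B_{y,\rho}$. For every $t'$ close to $t$, Proposition~\ref{carleman}(b) gives $\omega(\cdot,t')=0$ in $B_{x,2\rho}$. Hence $y\in Z_t$. By connectedness, $Z_t=\R^4\setminus S_t$. Since $\omega\in L^2_{\rm loc}$ and $S_t$ has zero Lebesgue measure, the lemma follows.
\end{proof}

\section{Mild solutions}\label{sec:mild}

We will need mild solutions only for small subcritical data. Let $\PP$ be the Helmholtz projection. The mild solution with divergence-free datum $a_0$ is the solution of
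\be\label{mild}
a=e^{t\Delta}a_0+\mathcal B(a,a),\qquad \mathcal B(a,b)(t)=-\int_0^te^{(t-s)\Delta}\PP\div(a\otimes b)(s)\,ds ,
\ee
see \cite{Kato,LR}. Its pressure is $\pi=R_iR_j(a_ia_j)$. A mild solution which is bounded in $\R^4\times(1/4,1)$ is smooth there, and its gradient for $t\ge1/2$ is controlled by that bound; see for example \cite{KNSS}. The same holds on other time intervals.

Fix $4<\ell<\infty$ for the rest of the paper. Constants may depend on $\ell$. With the Littlewood-Paley projections $\Delta_j$, the space $\bes m$ consists of the tempered distributions $f=\sum_{j\in\mathbb Z}\Delta_jf$ for which the sequence $2^{-j(1-4/\ell)}\|\Delta_jf\|_{L^\ell}$ is $m$-summable (bounded, if $m=\infty$). Up to equivalence, its norm is invariant under $f\to\lambda f(x_0+\lambda\,\cdot)$. The projection $\PP$ is bounded on it, and test functions act on it continuously. We have
\[
L^4\subset\bes4,\qquad L^{4,m}\subset\bes m\subset\bes\infty .
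\]
The critical Besov spaces with integrability exponent at most $4$ embed in those considered here.

The next lemma is a version of Calder\'on's splitting \cite{Calderon}. Its extension to Besov spaces by truncation of the dyadic blocks is taken from \cite{Barker1,Albritton,AB1}. Set
\[
Y=L^{2\ell}(\R^4)\cap L^\infty(\R^4),\qquad \sigma=\frac{\ell-3}{2(\ell-2)}<\frac12 .
\]

\begin{Lemma}{\bf (Splitting)}\label{split}
For $M,\eta>0$ there is $N_0=N_0(\ell,M,\eta)$ with the following property. If $f\in L^2(\R^4)$ and $\|f\|_{\bes\infty}\le M$, then $\PP f=a_0+w$, where $\|w\|_{L^2}\le N_0$ and $a_0$ generates a mild solution $a$ on $(0,1]$ with
\be\label{abounds}
\|a(t)\|_Y\le\eta\,t^{-\sigma},\qquad\|a(t)\|_{L^2}\le2(\|f\|_{L^2}+N_0).
\ee
Moreover, $a(t)\to a_0$ in $L^2$ as $t\to0_+$. The construction commutes with translations.
\end{Lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $f_0=\sum_{j\le0}\Delta_jf$ and $f_j=\Delta_jf$ for $j\ge1$. Then $\|f_j\|_{L^\ell}\le CM2^{j(1-4/\ell)}$. We have $f_j=\tilde\Delta_jf_j$, where $\tilde\Delta_j$ is a smooth frequency cut-off to a ball for $j=0$, and to an annulus of size $2^j$ for $j\ge1$.

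For $h>0$ let $f_j'$ be equal to $f_j$ where $|f_j|\le h2^{2\sigma j}$ and to zero elsewhere. Let $f_j''=f_j-f_j'$. By the choice of $\sigma$,
\[
\|f_j''\|_{L^2}^2\le(h2^{2\sigma j})^{2-\ell}\|f_j\|_{L^\ell}^\ell\le Ch^{2-\ell}M^\ell2^{-j}.
\]
Since $1-4/\ell<2\sigma$, interpolation between $L^\ell$ and $L^\infty$ gives
\[
\|f_j'\|_Y\le C\big(h+\sqrt{Mh}\,\big)2^{2\sigma j}.
\]
Set $w=\sum_j\PP\tilde\Delta_jf_j''$ and $a_0=\sum_j\PP\tilde\Delta_jf_j'$. For $t\le1$ the operator $e^{t\Delta}\PP\tilde\Delta_j$ has norm at most $Ce^{-ct4^j}$ on $Y$. (For $j=0$ use the boundedness of $\PP$ on $L^{2\ell}$ and Bernstein's inequality.) Summing, we get
\[
\|e^{t\Delta}a_0\|_Y\le C\big(h+\sqrt{Mh}\,\big)t^{-\sigma}\le\tfrac12\eta\,t^{-\sigma}
\]
for a suitable $h=h(\ell,M,\eta)$. This choice also determines $N_0$.

The kernel of $e^{t\Delta}\PP\div$ has $L^1$ norm $Ct^{-1/2}$. With $[a]=\sup_{0<t\le1}t^\sigma\|a(t)\|_Y$ we therefore have
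\[
[\mathcal B(a,b)]\le C[a][b],\qquad\|\mathcal B(a,a)(t)\|_{L^2}\le Ct^{1/2-\sigma}[a]\sup_s\|a(s)\|_{L^2}.
\]
By the first inequality the Picard iterates for \eqref{mild} converge, with $[a]\le\eta$. By the second they stay bounded by $2\|a_0\|_{L^2}$ in $L^2$, and the limit attains its datum in $L^2$.
\end{proof}

Note that $\|\pi(t)\|_{L^{2\ell}}\le C\eta^2$ for $t\ge1/2$. We now fix $\eta=\eta(\ell)\le1/2$ so small that
\be\label{eta}
\|a\|_{L^2(0,1;L^\infty)}\le\frac12,\qquad 8\iint_{Q_{(x,1),1/2}}\big(|a|^3+|\pi-(\pi)_{x,1/2}|^{3/2}\big)\le\frac{\ve_0}8
\ee
for all $x$. From here on $N_0$ depends only on $\ell$ and $M$.

\section{Rescaled solutions}\label{sec:rescaled}

The following definition lists the properties which are preserved when we zoom in on a point. Let $R_k\to\infty$, and let $(u^k,p^k)$ be suitable weak solutions in $B_{R_k}\times(0,1)$. We call the sequence {\it admissible} if
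\begin{itemize}
\item with all norms taken over $B_{R_k}\times(0,1)$,
\be\label{outer}
\|u^k\|_{L^\infty_tL^2_x}=O(R_k),\quad\|u^k\|_{L^3}=o(R_k),\quad\|p^k\|_{L^{3/2}}=o(R_k^2);
\ee
\item $u^k(t)\to f^k$ in $L^2_{\rm loc}(B_{R_k})$ as $t\to0_+$, where the fields $f^k$ are defined in all of $\R^4$ and, for some $M$,
\[
\|f^k\|_{L^2(\R^4)}=O(R_k),\qquad\|f^k\|_{\bes\infty}\le M .
\]
\end{itemize}

Apply Lemma~\ref{split} to $f^k$ to obtain $w^k$, $a^k$ and $\pi^k$. Set
\[
v^k=u^k-a^k,\qquad q^k=p^k-\pi^k,\qquad N=\sup_{r>0}\,\limsup_{k\to\infty}\|w^k\|_{L^2(B_r)}\le N_0 .
\]
The pressure $q^k$ solves
\be\label{qeq}
-\Delta q^k=\partial_i\partial_jF^k_{ij},\qquad F^k=v^k\otimes v^k+a^k\otimes v^k+v^k\otimes a^k .
\ee
By \eqref{eta} and Proposition~\ref{eps} there is an absolute $\ve_1>0$ such that
\begin{multline}\label{crit}
\|v^k\|_{L^3(Q_{(x,1),1/2})}+\|q^k-(q^k)_{x,1/2}\|_{L^{3/2}(Q_{(x,1),1/2})}\le\ve_1\\
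\Longrightarrow\quad|u^k|\le2C_0\ \mbox{ in } Q_{(x,1),1/4}.
\end{multline}
We will measure $v^k$ and $q^k$ by
\[
E_k(x,r)=\|v^k\|_{\EE(B_{x,r}\times(0,1))},\qquad P_k(x,r)=\|q^k-(q^k)_{x,r}\|_{L^{3/2}(B_{x,r}\times(0,1))}.
\]

\begin{Lemma}{\bf (Energy bound)}\label{apriori}
There is $r_1=r_1(\ell,M)\ge1$ such that for every admissible sequence, every $x\in\R^4$ and every $r\ge r_1$,
\be\label{bound}
\limsup_{k\to\infty}\big(E_k(x,r)+r^{-1}P_k(x,r)\big)\le CN ,
\ee
with $C$ independent of $x$ and $r$.
\end{Lemma}

\begin{proof}
We fix $x$ and drop $x$ and $k$ from the notation. We take $k$ so large that $|x|\le R/4$, and consider radii $1\le\rho\le R/4$. Put
\[
I(\rho)=\|v(0)\|_{L^2(B_{x,\rho})},\quad A(\rho)=\sup_t\|v(t)\|_{L^2(B_{x,\rho})},\quad V(\rho)=\|v\|_{L^3(B_{x,\rho}\times(0,1))}.
\]

\smallskip\noindent
{\it Step 1: the initial energy.} We have $v(0)=w+g$ with $g=f-\PP f$. The field $g$ is a gradient, and $\div g=\div f=0$ in $B_R$. So $g$ is harmonic in $B_R$. In $B_{R/2}$ it equals its convolution with a radial mollifier of width $R/2$. Since $\|g\|_{\bes\infty}\le CM$, scaling shows that $|g|\le CM/R$ there. Hence
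\be\label{initial}
I(\rho)\le\|w\|_{L^2(B_{x,\rho})}+CM\rho^2/R .
\ee

\smallskip\noindent
{\it Step 2: two inequalities.} The solution $a$ is smooth for $t>0$. Combine \eqref{lei}, the energy identity for $a$, and the equation for $u$ tested with $a\phi$. For $\phi=\phi(x)\ge0$ and almost every $s>0$ this gives
\begin{multline*}
\int|v|^2\phi\,dx\Big|_s^t+2\int_s^t\!\!\int|\nabla v|^2\phi\le\int_s^t\!\!\int\Big[|v|^2\Delta\phi+2a\cdot(v\cdot\nabla v)\,\phi\\
+\big(|v|^2(a+v)+2qv+2(a\cdot v)v\big)\cdot\nabla\phi\Big].
\end{multline*}
By \eqref{eta}, the second term on the right is at most
\[
\int_s^t\!\!\int|\nabla v|^2\phi+\frac14\sup_{s<\tau<1}\int|v(\tau)|^2\phi ,
\]
and can be absorbed. Let $\phi$ be a cut-off between $B_{x,\rho/2}$ and $B_{x,\rho}$, and replace $q$ by $q-(q)_\rho$. Since $v(s)\to v(0)$ in $L^2_{\rm loc}$, we can let $s\to0$ and obtain
\be\label{Eineq}
E(\rho/2)^2\le CI(\rho)^2+\frac C\rho\big(A(\rho)^2+V(\rho)^3+V(\rho)P(\rho)\big).
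\ee
The same argument with a wider cut-off shows that $E(\rho)$ is finite. We have $A\le E$, and $V\le CE$ by \eqref{cubic}.

By H\"older's inequality and \eqref{eta}, the $L^{3/2}$ norm of $a\otimes v$ in $B_{x,\rho}\times(0,1)$ is at most $C\rho^{2/3}A(\rho)$. So \eqref{pressure} and \eqref{qeq} give, for any $\theta\le1/2$,
\be\label{Pineq}
P(\theta\rho)\le C\theta^{11/3}P(\rho)+CE(\rho)^2+C\rho^{2/3}E(\rho).
\ee

\smallskip\noindent
{\it Step 3: passing to a smaller ball.} Let $\Psi(\rho)=E(\rho)+KP(\rho)/\rho$, with $K\ge1$. Note that $EP/\rho\le\Psi^2/K$. If $\Psi(\rho)\le\rho$, then \eqref{Eineq} and \eqref{Pineq} yield
\[
\Psi(\theta\rho)\le CI(\rho)+C\Big[\theta^{8/3}+K^{-1/2}+\frac K\theta\Big(\rho^{-1/3}+\big(\Psi(\rho)/\rho\big)^{1/2}\Big)\Big]\Psi(\rho).
\]
Choose first $\theta\le1/2$, then $K$, and then $r_*\ge1$ and $\ve_2\le1$, to get
\be\label{step}
\Psi(\theta\rho)\le CI(\rho)+\theta^2\Psi(\rho)\qquad\mbox{whenever $\rho\ge r_*$ and $\Psi(\rho)\le\ve_2\rho$.}
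\ee
These four constants are absolute.

Let $\ve_3>0$ be a further small absolute constant. By \eqref{initial} there are $\kappa\le1/8$ and $r_1\ge r_*$, depending only on $\ell$ and $M$, such that
\be\label{Ismall}
I(2\rho)\le\ve_3\rho\qquad\mbox{for $r_1\le\rho\le\kappa R$.}
\ee
Fix $r\ge r_1$ and set $\rho_j=\theta^{-j}r$. Let $j_*=j_*(k)$ be the largest index with $\rho_{j_*}\le\kappa R$. Then $\rho_{j_*}>\theta\kappa R$ and $j_*=O(\log R)$.

\smallskip\noindent
{\it Step 4: the largest ball.} By \eqref{abounds}, $\|a(t)\|_{L^2}=O(R)$ and
\[
\int_0^1\!\!\int_{\R^4}\big(|a|^3+|\pi|^{3/2}\big)\le C\int_0^1\|a\|_{L^\infty}\|a\|_{L^2}^2\,dt=O(R^2).
\]
Together with \eqref{outer}, this shows that $A=O(R)$, $V=o(R)$ and $P=o(R^2)$ at all radii under consideration. From \eqref{Eineq} with $\rho=2\rho_{j_*}$ and \eqref{Ismall} we get
\[
\Psi(\rho_{j_*})\le C\ve_3\rho_{j_*}+o(R)\le\ve_2\rho_{j_*}
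\]
for large $k$, provided $\ve_3$ is small enough.

\smallskip\noindent
{\it Step 5: descent.} Suppose $\Psi(\rho_j)\le\ve_2\rho_j$ for some $1\le j\le j_*$. If $C\ve_3\le\theta\ve_2/2$, then \eqref{step} and \eqref{Ismall} give
\[
\Psi(\rho_{j-1})\le(C\ve_3+\theta^2\ve_2)\rho_j\le\ve_2\rho_{j-1}.
\]
So \eqref{step} applies at each of the radii $\rho_{j_*},\dots,\rho_1$. Using \eqref{initial} and $\theta^{2j}\rho_j^2=r^2$, we arrive at
\[
\Psi(r)\le\frac{\ve_2r^2}{\rho_{j_*}}+C\sum_{j\ge1}\theta^{2j}\|w\|_{L^2(B_{x,\rho_j})}+\frac{CMj_*r^2}R .
\]
The first and last terms tend to zero as $k\to\infty$. The norms in the sum are bounded by $N_0$, and each has upper limit at most $N$. This proves \eqref{bound}.
\end{proof}

By the lemma, $u^k$ and $p^k-(p^k)_{0,1}$ are bounded in $\EE$ and $L^{3/2}$, respectively, on each cylinder $B_r\times(1/2,1)$ for large $k$. The equation and the Aubin-Lions lemma give a subsequence of $u^k$ which converges in $L^2(B_r\times(1/2,1))$ for every $r$. Any field $u$ obtained in this way will be called a {\it limit} of the admissible sequence. We set $J=(15/16,1)$.

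\begin{Lemma}\label{vanish}
If an admissible sequence satisfies $u^k(\cdot,1)\to0$ in distributions, then each of its limits vanishes in $\R^4\times J$.
\end{Lemma}

\begin{proof}
Pass to a subsequence converging to the limit $u$. We may assume that the measures $(\int_0^1|v^k|^3dt)\,dx$ converge weakly to a measure $\nu$. By \eqref{cubic} and \eqref{bound}, $\nu(\R^4)\le CN^3$.

Let $L\ge r_1$. Apply \eqref{pressure} to \eqref{qeq} in $B_{x,L}$, at times $t>1/2$, where $|a^k|\le1$. With \eqref{bound}, we see that the upper limit as $k\to\infty$ of the quantity tested in \eqref{crit} is at most
\[
CNL^{-8/3}+C\nu(\bar B_{x,L})^{2/3}+CL^{4/3}\nu(\bar B_{x,L})^{1/3}.
\]
Fix $L$ so that the first term is less than $\ve_1/2$. As $\nu$ is finite, the other terms tend to zero when $|x|\to\infty$. Hence $|u|\le2C_0$ in $\{|x|>R_0\}\times J$ for some $R_0$.

Lemma~\ref{irrot} now shows that $u(\cdot,t)$ is harmonic for almost every $t\in J$. Taking weak limits of $a^k$ and $v^k$, we also have $u(\cdot,t)\in L^{2\ell}(\R^4)+L^3(\R^4)$ for almost every $t\in J$. The mean value property gives $u=0$.
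\end{proof}

\begin{Lemma}{\bf (Singular solutions have non-zero limits)}\label{stability}
If $(0,1)$ is a singular point of every term of an admissible sequence, then no limit of the sequence vanishes in $\R^4\times J$.
\end{Lemma}

\begin{proof}
Suppose that, along a subsequence, $u^k\to0$ in $L^2(B_r\times J)$ for every $r$. We will upgrade this to convergence in the energy norm.

First, $\bar P(r)=\limsup_kP_k(0,r)$ is $o(r)$ as $r\to\infty$. Indeed, \eqref{Pineq} and \eqref{bound} give
\[
\limsup_{\rho\to\infty}\frac{\bar P(\theta\rho)}{\theta\rho}\le CN\theta^{8/3}
\]
for every $\theta\le1/2$, and the left side does not depend on $\theta$.

Second, for $t\in J$ we have $|a^k|\le1$, and so $|u^k|^3\le2|u^k|^2+8|v^k|^3$. Hence
\[
\limsup_{k\to\infty}\|u^k\|_{L^3(B_r\times J)}\le CN\qquad\mbox{for every $r$.}
\]
Also $\pi^ku^k\to0$ in $L^1(B_r\times J)$, because $\pi^k$ is bounded in $L^2(B_r\times J)$.

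Passing to a further subsequence, choose $s\in J$ which is good for all $u^k$ and such that $u^k(s)\to0$ in $L^2_{\rm loc}(\R^4)$. Use \eqref{lei} for $u^k$, starting at time $s$, with a cut-off between $B_{r/2}$ and $B_r$ and with the pressure $\pi^k+q^k-(q^k)_r$. The quadratic terms and the term with $\pi^k$ tend to zero. What remains is
\[
\limsup_{k\to\infty}\|u^k\|^2_{\EE(B_{r/2}\times(s,1))}\le\frac Cr\big(N^3+N\bar P(r)\big).
\]
The left side is non-decreasing in $r$, and the right side tends to zero as $r\to\infty$. So the left side is zero for all $r$. By \eqref{cubic}, $u^k\to0$ in $L^3(B_1\times(s,1))$.

We finish as in \cite{RS}. For $\rho^2<1-s$, estimate \eqref{pressure} with $F=u^k\otimes u^k$ gives
\[
\limsup_{k\to\infty}\ \rho^{-3}\iint_{Q_{(0,1),\rho}}\big(|u^k|^3+|p^k-(p^k)_\rho|^{3/2}\big)\le C(\ell,M)\,\rho^{5/2}.
\]
For small $\rho$ the right side is less than $\ve_0$. By Proposition~\ref{eps}, $(0,1)$ is then a regular point of $u^k$ for large $k$, contrary to the assumption.
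\end{proof}

The last two lemmas combine to give our regularity criterion.

\begin{Theorem}\label{main}
Let $(u,p)$ be a suitable weak solution in $Q_{z_0,\delta}\subset\R^4\times\R$, where $z_0=(x_0,t_0)$, and let $4<\ell<\infty$. Let $t_k<t_0$ be good times converging to $t_0$, and put $\lambda_k=\sqrt{t_0-t_k}$. Assume that
\begin{itemize}
\item[(i)] $u(\cdot,t_k)=f_k$ in $B_{x_0,\delta}$, where the sequence $f_k$ is bounded in $L^2(\R^4)\cap\bes\infty(\R^4)$;
\item[(ii)] $\lambda_ku(x_0+\lambda_k\,\cdot\,,t_0)\to0$ in distributions.
\end{itemize}
Then $z_0$ is a regular point. If $f_k$ is also bounded in $\bes m$ for some $m<\infty$, assumption (ii) can be omitted.
\end{Theorem}

\begin{proof}
Set $R_k=\delta/\lambda_k$, $f^k(x)=\lambda_kf_k(x_0+\lambda_kx)$, and
\[
u^k(x,t)=\lambda_ku(x_0+\lambda_kx,t_k+\lambda_k^2t),\qquad p^k(x,t)=\lambda_k^2p(x_0+\lambda_kx,t_k+\lambda_k^2t).
\]
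With $D_k=B_{x_0,\delta}\times(t_k,t_0)$, the three norms in \eqref{outer} are equal to
\[
\lambda_k^{-1}\|u\|_{L^\infty_tL^2_x(D_k)},\qquad\lambda_k^{-1}\|u\|_{L^3(D_k)},\qquad\lambda_k^{-2}\|p\|_{L^{3/2}(D_k)}.
\]
The measure of $D_k$ tends to zero, so \eqref{outer} holds. By (i), and because the $t_k$ are good, the sequence is admissible. By (ii) and Lemma~\ref{vanish} it has a limit which vanishes in $\R^4\times J$. If $z_0$ were singular, $(0,1)$ would be singular for every $u^k$, contradicting Lemma~\ref{stability}.

Now let $f_k$ be bounded in $\bes m$ with $m<\infty$, and let $f$ be a weak limit in $L^2$ of a subsequence. Then $f\in\bes m$, and $f=u(\cdot,t_0)$ in $B_{x_0,\delta}$ by weak continuity. For a Schwartz function $g$ we have $\lambda g(x_0+\lambda\,\cdot)\to0$ uniformly as $\lambda\to0$. Schwartz functions are dense in $\bes m$, and the rescalings are uniformly bounded on this space. Hence $\lambda f(x_0+\lambda\,\cdot)\to0$ in distributions, which gives (ii).
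\end{proof}

\begin{Corollary}\label{local}
Let $(u,p)$ be a suitable weak solution in $Q_{z_0,r}$, and let $z_0=(x_0,t_0)$ be singular. Let $0<\delta\le r$, and let $\chi\in C_c^\infty(B_{x_0,r})$ be equal to $1$ near $x_0$. Then, for $4<\ell<\infty$ and $1\le m<\infty$,
\[
\|u(t)\|_{L^4(B_{x_0,\delta})}\to\infty\qquad\mbox{and}\qquad\|\chi u(t)\|_{\bes m}\to\infty
\]
as $t\to t_0$ through good times. If $u$ is continuous in the open cylinder $Q_{z_0,r}$, there is no restriction on the times.
\end{Corollary}

\begin{proof}
If one of the norms is bounded along good times $t_k\to t_0$, use the theorem in a smaller cylinder, with $f_k=\mathbf 1_{B_{x_0,\delta}}u(t_k)$ or $f_k=\chi u(t_k)$.
\end{proof}

We return to the Cauchy problem and to question (Q).

\begin{Corollary}\label{global}
Let $u_0$ be a divergence-free field in $\R^4$ which is in $L^2$ together with all its derivatives. Assume that the smooth solution of \eqref{nse} has a finite lifespan $T$. Then
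\[
\lim_{t\to T_-}\|u(t)\|_{L^4(\R^4)}=\infty .
\]
More generally, $\|u(t)\|_{\bes m}\to\infty$ for all $4<\ell<\infty$ and $1\le m<\infty$.
\end{Corollary}

\begin{proof}
The energy identity, \eqref{cubic} and the formula $p=R_iR_j(u_iu_j)$ show that $|u|^3+|p|^{3/2}$ is integrable over $\R^4\times(0,T)$. So $(u,p)$ is suitable in $B\times(0,T)$ for every ball $B$. By Proposition~\ref{eps}, $u$ is bounded for $|x|$ large and $t$ close to $T$.

If all points $(x,T)$ were regular, $u$ would be bounded in $\R^4\times(0,T)$ and could be continued past $T$. Hence there is a singular point $(x_0,T)$. A bound for one of the norms along times $t_k\to T$ would contradict Theorem~\ref{main} with $f_k=u(t_k)$.
\end{proof}

When $m=\infty$, assumption (ii) need not hold, and we do not obtain regularity. Lemma~\ref{apriori} still restricts the singular set. The following statement applies in particular to bounds in $L^{4,\infty}$. For a three-dimensional result of this kind see \cite{Barker2}.

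\begin{Corollary}\label{finite}
In the situation of Corollary~\ref{global}, assume that $\|u(t_k)\|_{\bes\infty}\le M$ for some sequence $t_k\to T_-$. Then $u$ has at most $C(\ell,M)$ singular points at time $T$.
\end{Corollary}

\begin{proof}
Let $x_1,\dots,x_h$ be distinct singular points. Rescale around each of them as in the proof of Theorem~\ref{main}, with $f_k=u(t_k)$. This gives $h$ admissible sequences. Their fields $w^k_i$ are translates of one another by the vectors $(x_i-x_j)/\lambda_k$, whose lengths tend to infinity.

Pass to a subsequence along which $\|w_i^k\|_{L^2(B_r)}$ converges for all $i$ and all integers $r$. The corresponding numbers $N_i$ then satisfy $\sum_{i=1}^hN_i^2\le N_0^2$.

On the other hand, \eqref{bound} with $x=0$ and $r=r_1$, together with \eqref{cubic} and \eqref{crit}, shows that $(x_i,T)$ would be regular if $N_i$ were less than a certain $c=c(\ell,M)>0$. Therefore $h\le N_0^2/c^2$.
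\end{proof}

\end{document}
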